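\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks[1]

\begin{document}

\title{The Zero-Error Corner Point of the Binary Adder Channel via Auxiliary Measures and Optimal-Transport Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero-error capacity region of the two-user binary adder channel is unknown even at its corner points. When one sender transmits at the full rate of one bit, the largest zero-error rate of the other was known to lie between $0.2563$ and $0.4177$. In this paper, we prove that it is at most $0.344$. This removes about $45\%$ of the gap. It also improves, for arbitrary codes, the bound $0.3691$ that Weldon obtained in 1978 for systematic codes only. More generally, every uniquely decodable code pair of any length satisfies $R_1+R_2\le1.344+\sqrt{(2\ln2)(1-R_1)}$. We give consequences for list decoding and for the concentration of subset sums. The proof starts from the auxiliary measure technique by which Yu evaluated the Gray--Wyner region. Its new ingredient is an inequality for optimal-transport divergences that holds for every subset of the hypercube, and that is proved by moving the auxiliary measure along a path. The exact corner point remains open.
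\end{abstract}

\section{Introduction}

In the binary adder channel, two senders choose words $x\in A$ and $y\in B$ from binary codebooks of length $n$, and the receiver observes the sum $x+y$ over the integers. We take the binary alphabet to be $\{-1,1\}$. A pair of nonempty sets $A,B\subseteq\{-1,1\}^n$ is a \emph{uniquely decodable code pair} (UDCP) if the $|A||B|$ sums are all distinct. Its rates are
\[
R_1=\frac1n\log|A|,\qquad R_2=\frac1n\log|B|.
\]
The zero-error capacity region $\mathcal{R}$ is the closure of the set of these rate pairs, over all lengths. Its study goes back to Lindstr\"om \cite{lindstrom}. It is contained in the Shannon capacity region
\[
\{(R_1,R_2)\in[0,1]^2:R_1+R_2\le3/2\},
\]
which has a corner at $(1,1/2)$. The corresponding corner of $\mathcal{R}$ is $(1,C^*)$, where
\[
C^*:=\max\{R_2:(1,R_2)\in\mathcal{R}\}.
\]
Thus $C^*$ is the rate that a second sender can add, with no errors, while the first sender loses no rate. Austrin, Kaski, Koivisto, and Nederlof \cite{akkn} singled out the following problem as the first step toward understanding $\mathcal{R}$.

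\begin{problem}\label{prob:corner}
Determine $C^*$.
\end{problem}

On the achievability side, Kasami, Lin, Wei, and Yamamura \cite{kasami} proved $C^*\ge1/4$ in 1983, and Wiman \cite{wiman} raised this to $0.2563$.

The converse bounds are listed in Table \ref{tab:bounds}. Weldon \cite{weldon} showed that $R_1\le(1-R_2)\log3$ if $B$ is systematic, which gives $R_2\le0.3691$ at $R_1=1$. For unrestricted codes, Urbanke and Li \cite{urbanke} were the first to prove $C^*<1/2$. Ordentlich and Shayevitz \cite{os} improved their bound through a variant of the Sauer--Perles--Shelah lemma. Austrin et al. \cite{akkn} combined van Tilborg's counting bound \cite{tilborg} with reverse small-set expansion on half of the coordinates, and obtained
\begin{equation}
R_2\le0.4228+\sqrt{1-R_1}.\label{eq:akkn}
\end{equation}
This application motivated the study of sharp small-set expansion in \cite{ops}, and Yu, Anantharam, and Chen \cite{yac} subsequently proved $C^*\le0.4177$. To our knowledge, this is the best previous bound on $C^*$.

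There has also been recent progress on a different parameter of $\mathcal{R}$, the maximum sum rate. Zhang \cite{zhang} lowered its upper bound from $3/2$ to $1.4884$, and Yu \cite{yu2026} improved both the upper and the lower bound.

\begin{table}
\centering
\caption{\label{tab:bounds}Upper bounds on $R_2$ at $R_1=1$.}
\begin{tabular}{|l|l|l|}
\hline
Reference & Codes & Bound\\
\hline
Shannon capacity region & all & $0.5$\\
Urbanke and Li \cite{urbanke} & all & $0.49216$\\
Ordentlich and Shayevitz \cite{os} & all & $0.4798$\\
Austrin et al. \cite{akkn} & all & $0.4228$\\
Yu, Anantharam, and Chen \cite{yac} & all & $0.4177$\\
Weldon \cite{weldon} & $B$ systematic & $0.3691$\\
\hline
Theorem \ref{thm:main} & all & $0.344$\\
\hline
\end{tabular}
\end{table}

\subsection{Our Contributions}

We prove that $C^*\le0.344$. This does not solve Problem \ref{prob:corner} completely. It shortens the interval known to contain $C^*$ from length $0.1614$ to length $0.0877$, and it is the first bound for arbitrary codes that reaches Weldon's bound for systematic ones.

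The difficulty is as follows. A UDCP has few pairs $(x,y)$ at small Hamming distance, so a converse must show that large sets have many such pairs. The worst sets for this purpose are Hamming spheres. A sphere is a poor code, since its coordinates are biased and the channel output then has low entropy. However, $B$ may be a union of many spheres whose biases cancel, and the converse has to detect this hidden bias.

Our starting point is the strategy by which Yu \cite{yuGW} proved the Gray--Wyner conjecture. There, an auxiliary measure turns the information quantities into relative entropies, a marginal constraint is dropped, and what remains is a problem about optimal-transport divergences. In \cite{yuGW} that problem has a single letter and is solved by a convexity theorem. Ours involves an arbitrary subset of $\{-1,1\}^n$. We let the auxiliary measure depend on this subset, and we replace the convexity theorem by a differential inequality. The outcome is Theorem \ref{thm:ot}, in which the effect of the hidden bias is confined to one term, the squared norm of a mean vector. The auxiliary measure cancels this term exactly.

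Several other ideas that we use have precedents. That centering improves transport and reverse hypercontractive inequalities is known in Gaussian space \cite{fathi,nt}. Averaging over the two signs of a correlation appears in \cite{cr}. Lemma \ref{lem:cavity} is a cavity computation of the kind used for spin glasses \cite{mpv}, and integrating such an identity over the signal strength is familiar from \cite{gsv}. The extremal property \eqref{eq:apriori} below is a quadratic relative of entropic independence \cite{anari}. Apart from standard facts, the proofs below are self-contained.

\subsection{Notations}

Rates are in bits, and $\log$ has base $2$. The entropy $H$ and the relative entropy $D$ are in nats. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm. The set of distributions supported in $B$ is $\calP(B)$, and $m(Q)\in[-1,1]^n$ is the mean vector of $Q\in\calP(B)$. Throughout, $X$ is uniform on $\{-1,1\}^n$, $\lambda_0:=\ln2$, and
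\begin{equation}
P_{XY}(x,y):=5^{-n}e^{\lambda_0\ip{x}{y}},\qquad x,y\in\{-1,1\}^n.\label{eq:dsbs}
\end{equation}
This is the $n$-fold product of the doubly symmetric binary source with crossover probability $1/5$. Its marginals $P_X$ and $P_Y$ are uniform.

\section{Main Results}

\subsection{Outer Bound for the Binary Adder Channel}

Our main result is the following bound, which is proved in Section \ref{sec:proofmain}.

\begin{thm}[Outer Bound for UDCPs]\label{thm:main}
Every UDCP, of any length, satisfies
\begin{equation}
R_1+R_2\le1.344+\sqrt{(2\ln2)(1-R_1)}.\label{eq:main}
\end{equation}
In particular, $C^*\le0.344$.
\end{thm}

For $R_1\ge0.99$, which covers the range in which \eqref{eq:akkn} improves on the Shannon region, \eqref{eq:main} is stronger than \eqref{eq:akkn} by more than $0.05$ bits. The theorem is aimed at unbalanced pairs, and it gives no new bound on the maximum sum rate.

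To describe the proof, recall from \cite{yuGW} the optimal-transport divergence
\[
\D(Q_X,Q_Y\|P_{XY}):=\min D(Q_{XY}\|P_{XY}),
\]
where the minimum is over all couplings $Q_{XY}$ of $Q_X$ and $Q_Y$. For a nonempty set $B\subseteq\{-1,1\}^n$, define
\[
\Theta(B):=\min_{Q\in\calP(B)}\Bigl\{\D(P_X,Q\|P_{XY})-\frac38\|m(Q)\|^2\Bigr\}.
\]
The proof has two steps.
\begin{enumerate}
\item We place a tilted auxiliary measure on the channel output. Unique decodability then gives a lower bound on $\D(P_X,Q\|P_{XY})$, and the best tilt increases this bound by $\frac38\|m(Q)\|^2$. Since no errors are allowed, the bound holds for every $Q\in\calP(B)$. Hence the constraint that the second input be uniform on $B$ can be dropped, and we obtain a lower bound on $\Theta(B)$.
\item We bound $\Theta(B)$ from above in terms of $|B|$ alone. This step does not involve $A$.
\end{enumerate}

\subsection{Optimal-Transport Inequality for the Hypercube}

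The second step is the following theorem, which is proved in Section \ref{sec:proofot}.

\begin{thm}[Optimal-Transport Inequality]\label{thm:ot}
For every $n\ge1$ and every nonempty $B\subseteq\{-1,1\}^n$,
\[
\Theta(B)\le\ln\frac{2^n}{|B|}+0.0561\,n.
\]
\end{thm}

\begin{rem}
By data processing, every $Q\in\calP(B)$ satisfies
\[
\D(P_X,Q\|P_{XY})\ge D(Q\|P_Y)\ge\ln\frac{2^n}{|B|}.
\]
Theorem \ref{thm:ot} says that some $Q$ comes within $0.0561n$ of this bound, apart from the mean term. That term cannot be omitted. If $B$ is a single point, then the divergence is $n\ln2+n\ln(5/4)$, and $\ln(5/4)>0.22$.
\end{rem}

\subsection{Implications of Our Results}

The bound at the corner persists if the receiver may output a list of subexponential size. The following corollary is proved at the end of Section \ref{sec:proofmain}.

\begin{cor}[Zero-Error List Decoding]\label{cor:list}
If every vector has at most $L$ representations as $x+y$ with $x\in A$ and $y\in B$, then
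\[
R_1+R_2\le1.344+2.46\sqrt{1-R_1}+\frac1n\log L.
\]
\end{cor}

Unbalanced UDCPs also arise in algorithms for Subset Sum, through a reduction of Austrin et al. \cite{akkn2}. That reduction gives the next corollary.

\begin{cor}[Concentration of Subset Sums]
Suppose that real numbers $w_1,\dots,w_n$ have at least $2^{(1-\epsilon)n}$ distinct subset sums. Then no value is the sum of more than $2^{(0.344+\epsilon+1.178\sqrt\epsilon)n}$ subsets.
\end{cor}

\begin{IEEEproof}
Identify subsets with points of $\{-1,1\}^n$. Let $A$ contain one point from each level set of $x\mapsto\ip{w}{x}$, and let $B$ be any one level set. If $x+y=x'+y'$ with $x,x'\in A$ and $y,y'\in B$, then $\ip{w}{x}=\ip{w}{x'}$. Hence $x=x'$ and $y=y'$. So $(A,B)$ is a UDCP, and Theorem \ref{thm:main} applies.
\end{IEEEproof}

\section{Preliminaries on Optimal-Transport Divergences}

Fix a nonempty set $B\subseteq\{-1,1\}^n$. For $\theta\in\mathbb{R}^n$ and $y\in B$, define
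\[
\Lambda(\theta):=\ln\sum_{y'\in B}e^{\ip{\theta}{y'}},\qquad
Q_\theta(y):=e^{\ip{\theta}{y}-\Lambda(\theta)}.
\]
Then $\nabla\Lambda(\theta)=m(Q_\theta)$. Since $D(Q\|Q_\theta)\ge0$, every $Q\in\calP(B)$ satisfies
\begin{equation}
H(Q)+\ip{\theta}{m(Q)}\le\Lambda(\theta),\label{eq:gibbs}
\end{equation}
with equality for $Q=Q_\theta$. For $\lambda\ge0$ and $\eta\in\mathbb{R}^n$, put
\[
\Psi(\lambda,\eta):=\E\,\Lambda(\eta+\lambda X).
\]
The first lemma expresses $\Theta(B)$ through this function.

\begin{lem}\label{lem:dual}
It holds that
\begin{equation}
n\ln\frac52-\Theta(B)=\max_{\eta\in\mathbb{R}^n}\Bigl\{\Psi(\lambda_0,\eta)-\frac23\|\eta\|^2\Bigr\}.\label{eq:dual}
\end{equation}
The maximum is attained at a point of $[-3/4,3/4]^n$.
\end{lem}

\begin{IEEEproof}
If $Q_{XY}$ has first marginal $P_X$, then \eqref{eq:dsbs} gives
\[
D(Q_{XY}\|P_{XY})=n\ln\frac52-H(Y|X)-\lambda_0\E\ip{X}{Y},
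\]
where the right side is computed under $Q_{XY}$. Apply \eqref{eq:gibbs} to each $Q_{Y|X=x}$ with $\theta=\eta+\lambda_0x$, and average over $x$. This yields
\begin{align*}
&\Psi(\lambda_0,\eta)-n\ln\frac52\\
&\quad=\max_{Q\in\calP(B)}\bigl\{\ip{\eta}{m(Q)}-\D(P_X,Q\|P_{XY})\bigr\}.
\end{align*}
Subtract $\frac23\|\eta\|^2$, maximize over $\eta$, and exchange the two maxima. For fixed $Q$, the maximum of $\ip{\eta}{m(Q)}-\frac23\|\eta\|^2$ is $\frac38\|m(Q)\|^2$, attained at $\eta=\frac34m(Q)$.
\end{IEEEproof}

The second lemma says that if the coordinates retain some variance under $Q_{\eta+\lambda X}$, then their means must be correlated with $X$.

\begin{lem}\label{lem:cavity}
Let $\lambda>0$ and $\eta\in\mathbb{R}^n$. Put $M:=m(Q_{\eta+\lambda X})$ and $\rho:=\frac1n\E\ip{X}{M}$. Then
\[
1-\frac1n\E\|M\|^2\le2\rho\coth(2\lambda)-2\rho^2.
\]
\end{lem}

\begin{IEEEproof}
Fix $i$ and condition on $(X_j)_{j\ne i}$. Let $m_+$ and $m_-$ be the values of $M_i$ for $X_i=1$ and $X_i=-1$. If coordinate $i$ is not constant on $B$, then $m_\pm=\tanh(\xi\pm\lambda)$, where the real number $\xi$ does not depend on $X_i$. By the subtraction formula for $\tanh$,
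\[
1-m_+m_-=(m_+-m_-)\coth(2\lambda).
\]
This identity also holds if coordinate $i$ is constant on $B$, since both sides then vanish.

Let $r_i:=(m_+-m_-)/2$, which is the conditional expectation of $X_iM_i$. The conditional expectation of $1-M_i^2$ is
\begin{align*}
1-\frac{m_+^2+m_-^2}{2}&=1-m_+m_--\frac{(m_+-m_-)^2}{2}\\
&=2r_i\coth(2\lambda)-2r_i^2.
\end{align*}
Now average over $(X_j)_{j\ne i}$ and over $i$. The average of $r_i$ is $\rho$, and the average of $r_i^2$ is at least $\rho^2$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Let $(A,B)$ be a UDCP, and put $\epsilon:=1-R_1$. We prove that
\begin{equation}
\frac1n\Theta(B)\ge\ln\frac53-\bigl(\epsilon+\sqrt{2\epsilon\ln2}\bigr)\ln2,\label{eq:lower}
\end{equation}
and then apply Theorem \ref{thm:ot}.

\textbf{The auxiliary measure:} Fix $\eta\in\mathbb{R}^n$, and let $Z_i:=2+\cosh(2\eta_i)$. Let $S=S_1\times\dots\times S_n$ be the probability measure on $\{-2,0,2\}^n$ given by
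\[
S_i(0)=\frac{2}{Z_i},\qquad S_i(\pm2)=\frac{e^{\pm2\eta_i}}{2Z_i}.
\]
With $Z:=\prod_iZ_i$, we have for all $x,y\in\{-1,1\}^n$,
\begin{equation}
S(y-x)=\frac1Z\,e^{\lambda_0\ip{x}{y}+\ip{\eta}{y-x}}.\label{eq:S}
\end{equation}
The inequality $(2+\cosh t)/3\le e^{t^2/6}$ holds term by term in the Taylor series, because $3^{k-1}\le(2k-1)!!$ for $k\ge1$. Hence
\begin{equation}
\ln Z\le n\ln3+\frac23\|\eta\|^2.\label{eq:Z}
\end{equation}

Let $A'$ be either $A$ or $-A$. The differences $y-x$ with $x\in A'$ and $y\in B$ are all distinct. For $-A$ this is the definition of a UDCP, and for $A$ it follows because $y-x=y'-x'$ means $x'+y=x+y'$. So the sum of \eqref{eq:S} over $A'\times B$ is at most one. With $F(x):=\Lambda(\eta+\lambda_0x)$, this reads
\begin{equation}
\sum_{x\in A'}e^{F(x)-\ip{\eta}{x}}\le Z.\label{eq:packing}
\end{equation}
For $\eta=0$, this is a generating-function form of van Tilborg's bound \cite{tilborg}. If $X'$ is uniform on $A'$, then Jensen's inequality gives
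\begin{equation}
\E F(X')-\ip{\eta}{\E X'}\le\ln Z-(1-\epsilon)n\ln2.\label{eq:jensen}
\end{equation}

\textbf{From $A'$ to the whole cube:} Changing one coordinate of $x$ changes $F(x)$ by at most $2\lambda_0$. The bounded-differences inequality \cite{mcdiarmid}, in its exponential form, states that for every such function and every $t>0$,
\[
\ln\E e^{t(\E F(X)-F(X))}\le\frac{n\lambda_0^2t^2}{2}.
\]
The law of $X'$ has density at most $2^{\epsilon n}$ with respect to that of $X$. Therefore,
\begin{align*}
t\bigl(\E F(X)-\E F(X')\bigr)&\le\ln\E e^{t(\E F(X)-F(X'))}\\
&\le\epsilon n\ln2+\frac{n\lambda_0^2t^2}{2}.
\end{align*}
Dividing by $t$ and taking the infimum over $t$, we get
\begin{equation}
\E F(X)\le\E F(X')+n\lambda_0\sqrt{2\epsilon\ln2}.\label{eq:transfer}
\end{equation}

\textbf{Conclusion:} Combine \eqref{eq:Z}, \eqref{eq:jensen}, and \eqref{eq:transfer}, and average over the two choices of $A'$. The terms $\ip{\eta}{\E X'}$ cancel. Since $\E F(X)=\Psi(\lambda_0,\eta)$ and $\lambda_0=\ln2$,
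\[
\Psi(\lambda_0,\eta)-\frac23\|\eta\|^2\le n\ln\frac32+n\bigl(\epsilon+\sqrt{2\epsilon\ln2}\bigr)\ln2.
\]
This holds for every $\eta$, so Lemma \ref{lem:dual} gives \eqref{eq:lower}.

Theorem \ref{thm:ot} states that $\frac1n\Theta(B)\le(1-R_2)\ln2+0.0561$. Together with \eqref{eq:lower}, it implies
\[
R_2\le\frac{\ln(6/5)+0.0561}{\ln2}+\epsilon+\sqrt{2\epsilon\ln2}.
\]
The fraction is less than $0.34398$. Adding $R_1=1-\epsilon$ proves \eqref{eq:main}. Both sides of \eqref{eq:main} are continuous in the rates, so it holds on all of $\mathcal{R}$, and $C^*\le0.344$. \hfill$\blacksquare$

\begin{IEEEproof}[Proof of Corollary \ref{cor:list}]
Use only $A'=-A$. Then \eqref{eq:packing} holds with $LZ$ in place of $Z$. By Lemma \ref{lem:dual}, it suffices to consider $\eta\in[-3/4,3/4]^n$. For such $\eta$, the function $F(x)-\ip{\eta}{x}$ has differences at most $2(\lambda_0+3/4)$, and its mean over the cube is $\Psi(\lambda_0,\eta)$. Apply the argument for \eqref{eq:transfer} to this function. The rest of the proof is unchanged, and the coefficient of $\sqrt\epsilon$ becomes
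\[
\Bigl(1+\frac{3}{4\ln2}\Bigr)\sqrt{2\ln2}<2.46.
\]
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:ot}}\label{sec:proofot}

By Lemma \ref{lem:dual}, we need one tilt $\eta$ for which $\Psi(\lambda_0,\eta)$ is large. We find it at the end of a path $\lambda\mapsto\eta(\lambda)$ that starts from an extremal distribution on $B$. The path is specified by the constant and the function
\begin{equation}
a:=\frac3{16},\qquad G(\lambda):=\Bigl(1+\frac{13}{3}\lambda^2\Bigr)^{8/13}.\label{eq:choice}
\end{equation}
For $\lambda>0$, put $\gamma(\lambda):=G'(\lambda)/G(\lambda)>0$ and
\begin{equation}
s(\lambda):=\frac1{4a}\Bigl(\lambda+2a\coth(2\lambda)-\frac1{\gamma(\lambda)}\Bigr).\label{eq:s}
\end{equation}
Also put
\[
G_0:=G(\lambda_0),\qquad J:=\int_0^{\lambda_0}\frac{s(\lambda)^2\gamma(\lambda)}{G(\lambda)}\,d\lambda.
\]
The following estimates are verified in the Appendix.

\begin{lem}\label{lem:numbers}
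For the choice \eqref{eq:choice}, $1.999<G_0<2$ and $J<0.027$.
\end{lem}

\subsection{The Initial Tilt}

Let $Q^*$ attain
\[
K:=\max_{Q\in\calP(B)}\bigl\{H(Q)+a\|m(Q)\|^2\bigr\}.
\]
Write $m^*:=m(Q^*)$ and $q:=\|m^*\|^2/n$. The uniform distribution on $B$ shows that $K\ge\ln|B|$. By the definition of $K$,
\begin{equation}
H(Q)\le K-a\|m(Q)\|^2\quad\text{for all }Q\in\calP(B).\label{eq:apriori}
\end{equation}
For $0\le\lambda\le\lambda_0$, define
\begin{align*}
\eta(\lambda)&:=2aG(\lambda)\,m^*,\\
\phi(\lambda)&:=a+\frac1n\bigl(\Psi(\lambda,\eta(\lambda))-K\bigr).
\end{align*}
The function $\phi$ is smooth. Applying \eqref{eq:gibbs} to $Q^*$ gives
\[
\Lambda(2am^*)\ge H(Q^*)+2a\|m^*\|^2=K+anq.
\]
Since $G(0)=1$, it follows that
\begin{equation}
\phi(0)\ge a(1+q).\label{eq:initial}
\end{equation}

\subsection{The Differential Inequality}

Fix $\lambda\in(0,\lambda_0]$, and omit it from the notation. Let
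\[
M:=m(Q_{\eta+\lambda X}),\quad\rho:=\frac1n\E\ip{X}{M},\quad u:=\frac1n\E\ip{\eta}{M}.
\]
Since $\nabla\Lambda(\theta)=m(Q_\theta)$ and $\eta'=\gamma\eta$, the chain rule gives
\begin{equation}
\phi'=\rho+\gamma u.\label{eq:derivative}
\end{equation}
The equality case of \eqref{eq:gibbs}, followed by \eqref{eq:apriori}, gives
\begin{align*}
\Psi(\lambda,\eta)&=nu+n\lambda\rho+\E H(Q_{\eta+\lambda X})\\
&\le nu+n\lambda\rho+K-a\E\|M\|^2.
\end{align*}
Consequently,
\begin{align}
\phi&\le u+\lambda\rho+a\Bigl(1-\frac1n\E\|M\|^2\Bigr)\nonumber\\
&\le u+\bigl(\lambda+2a\coth(2\lambda)\bigr)\rho-2a\rho^2\label{eq:c1}\\
&=u+\frac\rho\gamma+4as\rho-2a\rho^2\label{eq:c2}\\
&\le\frac{\phi'}{\gamma}+2as^2.\label{eq:c3}
\end{align}
Here \eqref{eq:c1} is Lemma \ref{lem:cavity}, and \eqref{eq:c2} is the definition \eqref{eq:s}. Line \eqref{eq:c3} uses \eqref{eq:derivative} and $(\rho-s)^2\ge0$. We have no estimate for $u$, and none is needed: the tilt grows at exactly the rate that absorbs $u$ into $\phi'$.

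Inequality \eqref{eq:c3} can be written as
\[
\Bigl(\frac\phi G\Bigr)'=\frac{\phi'-\gamma\phi}{G}\ge-\frac{2as^2\gamma}{G}.
\]
Integrating over $(0,\lambda_0]$ and using \eqref{eq:initial}, we obtain
\begin{equation}
\phi(\lambda_0)\ge aG_0(1+q-2J).\label{eq:terminal}
\end{equation}

\subsection{The Final Tilt}

Let $\eta_0:=\eta(\lambda_0)$, so that $\|\eta_0\|^2=4a^2G_0^2nq$. By \eqref{eq:terminal} and $K\ge\ln|B|$,
\begin{align}
&\frac1n\Bigl(\Psi(\lambda_0,\eta_0)-\frac23\|\eta_0\|^2-\ln|B|\Bigr)\nonumber\\
&\qquad\ge aG_0(1-2J)-a+qaG_0\Bigl(1-\frac83aG_0\Bigr).\label{eq:final}
\end{align}
By Lemma \ref{lem:numbers}, $aG_0<3/8$. So the last term is nonnegative, whatever the value of $q$. The same lemma gives
\[
aG_0(1-2J)-a>\frac3{16}\,(1.999\times0.946-1)>0.16707.
\]
Substituting $\eta_0$ into \eqref{eq:dual}, we conclude that
\begin{align*}
\Theta(B)&\le n\ln\frac52-\ln|B|-0.16707\,n\\
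&=\ln\frac{2^n}{|B|}+\Bigl(\ln\frac54-0.16707\Bigr)n.
\end{align*}
Since $\ln(5/4)<0.22315$, the theorem follows. \hfill$\blacksquare$

\begin{rem}
The result is not sensitive to the choice \eqref{eq:choice}. For example, take $a=1/5$ and $G(\lambda)=\sqrt{1+5\lambda^2}$. Then $aG_0<3/8$ and $0\le s(\lambda)\le\lambda/3$, so that $J\le(G_0+G_0^{-1}-2)/45$. The right side of \eqref{eq:final} then exceeds $0.1625$, which already gives $C^*<0.351$.
\end{rem}

\appendices

\section{Proof of Lemma \ref{lem:numbers}}

Put $T:=1+\frac{13}{3}(\ln2)^2=3.081963\ldots$. Then $\ln G_0=\frac8{13}\ln T=0.692656\ldots$, so $G_0=1.99901\ldots$. This proves the first claim.

For the second claim, note that $1/\gamma(\lambda)=\frac{3}{16\lambda}+\frac{13\lambda}{16}$. Hence \eqref{eq:s} becomes
\[
s(\lambda)=\frac\lambda4+\frac12\Bigl(\coth(2\lambda)-\frac1{2\lambda}\Bigr).
\]
We use the expansion
\[
\coth x-\frac1x=\sum_{k\ge1}\frac{2x}{\pi^2k^2+x^2}.
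\]
Since $(1+z)^{-1}\le1-z+z^2$ for $z\ge0$, it gives for $x>0$,
\[
0\le\coth x-\frac1x\le\frac x3-\frac{x^3}{45}+\frac{2x^5}{945}.
\]
For $0<\lambda\le\lambda_0$ we have $\lambda^2<0.481$, and therefore
\[
0\le s(\lambda)\le\frac{7\lambda}{12}-\frac{4\lambda^3}{45}+\frac{32\lambda^5}{945}\le\frac{7\lambda}{12}-\frac{\lambda^3}{14}.
\]
Squaring, and using $\frac1{12}-\frac{0.481}{196}>\frac2{25}$, we get
\begin{equation}
s(\lambda)^2\le\frac{49}{144}\lambda^2-\frac2{25}\lambda^4.\label{eq:s2}
\end{equation}

Substitute $t=1+\frac{13}{3}\lambda^2$ in the integral defining $J$. Then
\[
\lambda^2=\frac3{13}(t-1),\qquad\frac{\gamma(\lambda)}{G(\lambda)}\,d\lambda=\frac8{13}\,t^{-21/13}\,dt.
\]
For $j=0,1,2$, let
\[
N_j:=\frac8{13}\int_1^Tt^{\,j-21/13}\,dt=\frac{8}{13j-8}\Bigl(\frac{T^j}{G_0}-1\Bigr).
\]
With errors below $10^{-5}$, these numbers are
\[
N_0\approx0.49975,\qquad N_1\approx0.86678,\qquad N_2\approx1.66737.
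\]
By \eqref{eq:s2},
\begin{align*}
J&\le\frac{49}{624}(N_1-N_0)-\frac{18}{4225}(N_2-2N_1+N_0)\\
&\le\frac{49}{624}\times0.3671-\frac{18}{4225}\times0.4335<0.027.
\end{align*}
This proves the second claim. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{lindstrom}
B. Lindstr\"om, ``Determination of two vectors from the sum,'' \emph{J. Combin. Theory}, vol. 6, 1969.

\bibitem{akkn}
P. Austrin, P. Kaski, M. Koivisto, and J. Nederlof, ``Sharper upper bounds for unbalanced uniquely decodable code pairs,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018; arXiv:1605.00462.

\bibitem{kasami}
T. Kasami, S. Lin, V. K. Wei, and S. Yamamura, ``Graph theoretic approaches to the code construction for the two-user multiple-access binary adder channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, pp. 114--130, 1983.

\bibitem{wiman}
M. Wiman, ``Improved constructions of unbalanced uniquely decodable code pairs,'' thesis, KTH Royal Institute of Technology, 2017.

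\bibitem{weldon}
E. J. Weldon, ``Coding for a multiple-access channel,'' \emph{Information and Control}, vol. 36, 1978.

\bibitem{urbanke}
R. Urbanke and Q. Li, ``The zero-error capacity region of the 2-user synchronous BAC is strictly smaller than its Shannon capacity region,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 1998.

\bibitem{os}
O. Ordentlich and O. Shayevitz, ``An upper bound on the sizes of multiset-union-free families,'' \emph{SIAM J. Discrete Math.}, vol. 30, 2016; arXiv:1412.8415.

\bibitem{tilborg}
H. C. A. van Tilborg, ``An upper bound for codes in a two-access binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.

\bibitem{ops}
O. Ordentlich, Y. Polyanskiy, and O. Shayevitz, ``A note on the probability of rectangles for correlated binary strings,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.

\bibitem{yac}
L. Yu, V. Anantharam, and J. Chen, ``Graphs of joint types, noninteractive simulation, and stronger hypercontractivity,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024; arXiv:2102.00668.

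\bibitem{zhang}
R. Zhang, ``Improved upper bound for Lindstr\"om's unique-sum problem,'' arXiv:2608.05762, 2026.

\bibitem{yu2026}
L. Yu, ``A continuous projection converse and a weighted construction for uniquely decodable code pairs,'' arXiv:2609.33625, 2026.

\bibitem{yuGW}
L. Yu, ``Gray--Wyner and mutual information regions for doubly symmetric binary sources and Gaussian sources,'' arXiv:2212.14696, 2022.

\bibitem{fathi}
M. Fathi, ``A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure,'' \emph{Electron. Commun. Probab.}, vol. 23, 2018.

\bibitem{nt}
S. Nakamura and H. Tsuji, ``Hypercontractivity beyond Nelson's time and its applications to Blaschke--Santal\'o inequality and inverse Santal\'o inequality,'' arXiv:2212.02866, 2022.

\bibitem{cr}
A. Chakrabarti and O. Regev, ``An optimal lower bound on the communication complexity of gap-Hamming-distance,'' \emph{SIAM J. Comput.}, vol. 41, 2012.

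\bibitem{mpv}
M. M\'ezard, G. Parisi, and M. A. Virasoro, \emph{Spin Glass Theory and Beyond}. World Scientific, 1987.

\bibitem{gsv}
D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.

\bibitem{anari}
N. Anari, V. Jain, F. Koehler, H. T. Pham, and T.-D. Vuong, ``Entropic independence: Optimal mixing of down-up random walks,'' in \emph{Proc. ACM STOC}, 2022.

\bibitem{akkn2}
P. Austrin, P. Kaski, M. Koivisto, and J. Nederlof, ``Dense Subset Sum may be the hardest,'' in \emph{Proc. STACS}, 2016.

\bibitem{mcdiarmid}
C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989.

\end{thebibliography}

\end{document}
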